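\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\MaxInf}{\mathrm{MaxInf}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\TDm}{\mathrm{TD}_{\mathrm{mon}}}
\newcommand{\Build}{\textsc{BuildTopDownDT}}

\title{Top-down induction of decision trees:\\ tight bounds for every size and error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The top-down heuristic grows a decision tree for a boolean function $f$ by splitting leaves on their most influential variables, until the error under the uniform distribution is at most $\eps$. Blanc, Lange, and Tan showed that if $f$ has a decision tree of size $s$, the result has size at most $s^{O(\log(s/\eps)\log(1/\eps))}$ and can have size $s^{\tilde\Omega(\log s)}$. We determine the worst-case size up to a constant factor in the exponent.
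\begin{itemize}
\item[$\circ$] \emph{General functions.} The answer is $s^{\Theta(\log s\,\log(1/\eps))}$ for $2^{-s^{0.99}}\le\eps<\frac12$. A single formula covers every $s\ge2$ and every $\eps\in[0,\frac12)$.
\item[$\circ$] \emph{Monotone functions.} The answer is $s^{\Theta(\sqrt{\log s}\,\log^{3/2}(1/\eps))}$ for $1/s\le\eps\le0.49$, where the previous bounds were $s^{O(\sqrt{\log s}/\eps)}$ and $s^{\tilde\Omega(\sqrt[4]{\log s})}$. For $\eps\le1/s$ it is the same as for general functions.
\end{itemize}
The monotone bounds also hold for the splitting criteria of ID3, C4.5, and CART.
\end{abstract}

\section{Introduction}

A greedy algorithm for building a decision tree picks the variable that looks most important, queries it, and never reconsiders. How much larger than the optimal tree can the outcome be? We study this question for $\{0,1\}$-valued functions of uniformly random bits, with importance measured by \emph{influence}:
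\[ \Inf_i(f)=\Pr[f(x)\ne f(x^{\oplus i})], \]
where $x^{\oplus i}$ is $x$ with its $i$-th bit flipped. We write $\MaxInf(f)=\max_i\Inf_i(f)$ and $\Inf(f)=\sum_i\Inf_i(f)$.

\subsection{Influence as a splitting criterion}

The following heuristic was analyzed by Blanc, Lange, and Tan~\cite{BLT20a}. For a leaf $\ell$, we denote its depth by $|\ell|$ and the subfunction of $f$ at $\ell$ by $f_\ell$.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
$\Build(f,\eps)$: Start from a single leaf. Every leaf $\ell$ carries the majority value of $f_\ell$. As long as the tree has error greater than $\eps$:
\begin{enumerate}
\item Give each leaf $\ell$ the score $2^{-|\ell|}\MaxInf(f_\ell)$.
\item Split a leaf of highest score on a most influential variable of its subfunction.
\end{enumerate}}}
\end{center}

The \emph{size} of a tree is its number of leaves. Let $\TD(s,\eps)$ be the largest size of a tree that $\Build(f,\eps)$ can return, over all $f$ (in any number of variables) that have a decision tree of size at most $s$. Let $\TDm(s,\eps)$ be the same maximum over monotone $f$.

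\subsection{This work}

The main theorem of~\cite{BLT20a} is that $\TD(s,\eps)\le s^{O(\log(s/\eps)\log(1/\eps))}$. That paper also proves a lower bound of $s^{\tilde\Omega(\log s)}$ for constant $\eps$, sketches one of $s^{\Omega(\log(1/\eps))}$, and shows that $\TD(s,0)=2^{\Omega(s)}$. These bounds are far apart once $\eps$ is small. At $\eps=1/s$ they place $\log\TD$ between roughly $\log^2s$ and $\log^3s$. At $\eps=2^{-\sqrt s}$ the upper bound exceeds the trivial $2^s$. For monotone functions the exponent was not known even at constant error.

We close these gaps, which requires new bounds in both directions.

\section{Our results}

Logarithms are base $2$. For an integer $s\ge2$ and $\eps\in[0,\frac12)$, we write throughout
\[ A=\min\{s,\log(1/\eps)\}\qquad\text{and}\qquad L=\log(2s/A). \]
Both are at least $1$. The first counts the bits of accuracy required. The second is $\Theta(\log s)$ unless $A$ is close to $s$.

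\begin{theorem}[Tight bound for general functions]\label{thm:general}
For every $s\ge2$ and $\eps\in[0,\frac12)$,
\[ \TD(s,\eps)=2^{\Theta(AL^2)}, \]
with absolute implied constants. In particular, $\TD(s,\eps)=s^{\Theta(\log s\,\log(1/\eps))}$ if $\eps\ge2^{-s^{0.99}}$.
\end{theorem}

For $\eps\ge1/\mathrm{poly}(s)$, the upper bound is that of~\cite{BLT20a}, and what is new is that it is optimal in $s$ and $\eps$ jointly. For smaller $\eps$ we also improve the upper bound, whose exponent becomes linear rather than quadratic in $\log(1/\eps)$.

\paragraph{Monotone functions.} Here the bounds of~\cite{BLT20a} are $s^{O(\sqrt{\log s}/\eps)}$ and $s^{\tilde\Omega(\sqrt[4]{\log s})}$. We improve both.

\begin{theorem}[Tight bound for monotone functions]\label{thm:monotone}
Fix $\eps_0\in(0,\frac12)$. For every $s\ge2$ and $\eps\in[0,\eps_0]$,
\[ \TDm(s,\eps)=2^{\Theta\left(AL^{3/2}\min\{A,L\}^{1/2}\right)}, \]
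with implied constants depending only on $\eps_0$. This is $s^{\Theta(\sqrt{\log s}\,\log^{3/2}(1/\eps))}$ for $\eps\ge1/s$, and $2^{\Theta(AL^2)}$ for $\eps\le1/s$.
\end{theorem}

Some restriction near $\frac12$ is necessary: by Fact~\ref{fact:osss} below, one split brings the error on a monotone function down to $\frac12-\Omega(1/\log s)$. All of our upper and lower bounds hold for every way of breaking ties.

\section{Discussion and related work}

\subsection{Relationship to practical heuristics}

An \emph{impurity-based heuristic} is specified by a concave $\mathcal G:[0,1]\to[0,1]$. In each step it makes the split that most decreases $\sum_\ell2^{-|\ell|}\mathcal G(\E f_\ell)$. Following~\cite{BLT20b}, call $\mathcal G$ \emph{$\kappa$-strongly concave} if
\[ \mathcal G\big(\tfrac{a+b}2\big)-\tfrac12\big(\mathcal G(a)+\mathcal G(b)\big)\ge\tfrac\kappa2(a-b)^2\qquad\text{for all }a,b. \]
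This holds with constant $\kappa>0$ for entropy (ID3 and C4.5), the Gini criterion (CART), and the criterion of Kearns and Mansour~\cite{KM99}.

\begin{theorem}[Impurity-based heuristics]\label{thm:impurity}
Theorem~\ref{thm:monotone} also holds for every impurity-based heuristic with $\kappa$-strongly concave $\mathcal G$, run until its error is at most $\eps$. The implied constants may also depend on $\kappa>0$.
\end{theorem}

\subsection{Related work}

Fiat and Pechyony~\cite{FP04} proved that greedy splitting is optimal for halfspaces and read-once DNFs. Blanc, Lange, and Tan~\cite{BLT20b} transferred the $s^{O(\sqrt{\log s}/\eps)}$ bound to impurity-based heuristics. They also treated monotone targets that are merely close to small trees, where size $s^{\tilde\Theta(\log s)}$ is needed at constant error. Our targets are computed exactly by small trees, so that lower bound does not apply.

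Soltani Moakhar, Ghahremani, Banihashem, and Hajiaghayi~\cite{SGBH26} analyze $\Build$ over product distributions, with an exponent proportional to the maximum depth of the optimal tree. They obtain $s^{O(\log s\,\log(1/\eps))}$ for trees of depth $O(\log s)$. For the uniform distribution, Theorem~\ref{thm:general} removes the depth assumption.

Our results concern the greedy heuristic itself. Faster proper learning algorithms, which try many variables at each node, are known~\cite{BLQT21}.

Several ideas below come from~\cite{BLT20a}: measuring progress with the OSSS inequality and with total influence, distracting the heuristic with parities and majorities that a good tree seldom reads, and proving lower bounds for all prunings of the exact tree.

\section{Preliminaries}

No path of a decision tree queries a variable twice. The size and depth of a function are the least size and depth of a tree computing it. Let $\bias(g)=\min\{\E g,1-\E g\}$. For a restriction $\pi$, we write $|\pi|$ for the number of variables it fixes, $g_\pi$ for the restricted function, and $\E_\pi,\Pr_\pi$ for conditioning on $\pi$. If $\Pr[g\ne g']\le\zeta$ then $|\Inf_i(g)-\Inf_i(g')|\le2\zeta$. In particular $\Inf_i(g)\le2\E g$.

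We use Doob's inequality: a nonnegative submartingale satisfies $\Pr[\max_{t\le N}X_t\ge a]\le\E X_N/a$. It applies in particular to the martingale $\E_\pi H$, where $H\ge0$ and $\pi$ runs along the path of a random input in a decision tree.

\begin{fact}[Two-function OSSS inequality {\cite[Section 3.3]{OSSS05}}]\label{fact:osss}
Let $g,h$ be $\{0,1\}$-valued, with $h$ computed by a tree that makes $\Delta$ queries on average. Then $|\mathrm{Cov}(h,g)|\le\frac12\Delta\cdot\MaxInf(g)$. In particular, if $g$ has size at most $s$, then $\MaxInf(g)\ge\bias(g)/\log s$.
\end{fact}

\begin{definition}[Greedy trees]
A \emph{greedy tree} for $f$ is a tree $G$ computing $f$ in which each internal node has a nonconstant subfunction and queries one of its most influential variables. Let $\pi_D$ be the restriction made by the first $D$ queries of $G$ on a random input (all of them, if there are fewer). We set $\err_D(G)=\E[\bias(f_{\pi_D})]$.
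\end{definition}

A \emph{pruning} of $G$ is obtained by replacing subtrees with majority-labeled leaves. Every run of $\Build$ returns a pruning of a greedy tree. Splitting a leaf never increases the error, so $\err_D$ is nonincreasing in $D$. The next lemma reduces our task to finding how fast it decays.

\begin{lemma}[Depth versus size]\label{lem:depth}\
\begin{enumerate}
\item[(a)] A pruning of $G$ with error at most $\eps$ has size at least $(\err_D(G)-\eps)2^D$.
\item[(b)] Let $f$ have size at most $s$ and let $\eps>0$. If $\err_D(G)\le\eps/2$ for all greedy trees $G$ for $f$, then $\Build(f,\eps)$ returns a tree of size at most $2^{D+1}s/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cutting a pruning of size $t$ at depth $D$ raises its error by at most $t2^{-D}$, and leaves a tree with error at least $\err_D(G)$.

(b) The leaves of depth at least $D$ contribute at most $\eps/2$ to the error. So before termination, some leaf $\ell$ of depth less than $D$ has $\bias(f_\ell)>\eps/2$. By Fact~\ref{fact:osss}, $\MaxInf(f_\ell)\ge\eps/(2s)$, so its score is at least $2^{-D}\eps/s$. Hence no leaf deeper than $D+\log(s/\eps)$ is ever split.
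\end{proof}

\section{Upper bounds: Proofs for Theorems~\ref{thm:general} and~\ref{thm:monotone}}

The general upper bound comes from the following estimate.

\begin{proposition}[Decay of the error]\label{prop:decay}
Let $G$ be a greedy tree for a function of size at most $s$. For all integers $\lambda\ge2$ and $D\ge0$,
\[ \err_D(G)\le2\exp\Big(\frac{2s}{2^\lambda}-\frac{D}{192\lambda^2}\Big). \]
\end{proposition}

To prove it, we follow what the greedy queries do to an \emph{optimal} tree. Each query either reduces a weighted count of that tree's heaviest leaves or deletes many of its leaves. Section~\ref{sec:potential} defines a potential that records both effects, and Section~\ref{sec:drop} shows that it contracts.

\subsection{Definition and properties of the potential}\label{sec:potential}

Set $K=2^\lambda$ and $\alpha=1-1/\lambda\ge\frac12$. Let $T$ be a tree computing $g$. A leaf $\ell$ of $T$ has \emph{mass} $p_\ell=2^{-|\ell|}$ and \emph{weight} $a_\ell=p_\ell^\alpha$. For $b\in\{0,1\}$, take the $K$ heaviest leaves labeled $b$ (all of them, if there are fewer). Let $M_b$ be their total mass and $Z_b$ their total weight. By concavity,
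\begin{equation}\label{eq:MZ}
M_b^\alpha\le Z_b\le K^{1-\alpha}M_b^\alpha=2M_b^\alpha.
\end{equation}
Define
\[ Z(T)=\min\{Z_0,Z_1\},\qquad W(T)=e^{2\,\size(T)/K},\qquad\Phi(T)=Z(T)^{1/3}W(T)^{2/3}. \]
If $g$ is constant then $\Phi(T)=0$.

\begin{lemma}[Properties of the potential]\label{lem:properties}
Let $b$ satisfy $Z_b=Z(T)$. Then $\bias(g)\le\Phi(T)$ and $\MaxInf(g)\ge M_b/(8\lambda)$.
\end{lemma}

\begin{proof}
We have $\bias(g)\le\Pr[g=b]\le\max\{1,\size(T)/K\}M_b\le WZ$. Since $\bias(g)\le1\le W$, it follows that $\bias(g)\le(WZ)^{1/3}\le\Phi$.

For $c\in\{0,1\}$, let $h_c$ indicate that the input reaches one of the chosen leaves labeled $c$. We can compute $h_c$ by following $T$ until the input leaves the paths to these leaves. The resulting tree has at most $K$ internal nodes at each depth, so it makes at most $\sum_{j\ge0}\min\{1,K2^{-j}\}=\lambda+2\le2\lambda$ queries on average. By Fact~\ref{fact:osss},
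\[ M_c\Pr[g\ne c]=|\mathrm{Cov}(h_c,g)|\le\lambda\MaxInf(g). \]
Summing over $c$ gives $\min\{M_0,M_1\}\le2\lambda\MaxInf(g)$. Finally, $Z_b\le Z_{1-b}$ and~\eqref{eq:MZ} imply $M_b\le4M_{1-b}$.
\end{proof}

\subsection{A greedy query contracts the potential}\label{sec:drop}

\begin{lemma}\label{lem:drop}
Let $g$ be nonconstant with most influential variable $x_i$. Obtain $T'$ from $T$ by setting $x_i$ to a random bit and replacing each query to $x_i$ with the corresponding subtree. Then $\E\Phi(T')\le e^{-\eta/3}\Phi(T)$, where $\eta=1/(64\lambda^2)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of leaves whose paths query $x_i$, and put $\xi=|S|/K$. A leaf outside $S$ is unaffected. A leaf in $S$ disappears with probability $\frac12$ and otherwise doubles its mass.

Take $b$ as in Lemma~\ref{lem:properties}, and let $S_b$ consist of the leaves in $S$ labeled $b$. An input with $g(x)=b\ne g(x^{\oplus i})$ must reach $S_b$, so $S_b$ has mass at least $\Inf_i(g)/2\ge M_b/(16\lambda)$. Each of its leaves has $p_\ell\le M_b$. Therefore
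\begin{equation}\label{eq:hit}
\sum_{\ell\in S_b}a_\ell\ge M_b^{\alpha-1}\sum_{\ell\in S_b}p_\ell\ge\frac{M_b^\alpha}{16\lambda}\ge\frac{Z(T)}{32\lambda}.
\end{equation}

Let $\theta\le Z(T)/K$ be the $K$-th largest weight of a leaf labeled $b$, or $0$ if there are fewer than $K$ such leaves. Summing over the leaves labeled $b$,
\[ Z(T)=K\theta+\sum_\ell(a_\ell-\theta)_+. \]
The same expression for $T'$, with the same $\theta$, is an upper bound on $Z_b(T')$ and hence on $Z(T')$. The expected term of a leaf $\ell\in S_b$ in that expression is
\[ \tfrac12(2^\alpha a_\ell-\theta)_+\le2^{-1/\lambda}a_\ell\le(a_\ell-\theta)_++\theta-\frac{a_\ell}{2\lambda}. \]
With~\eqref{eq:hit}, this gives $\E Z(T')\le(1+\xi-\eta)Z(T)$. Also $Z(T')\le2Z(T)$ always, since no weight more than doubles.

The two values of $x_i$ delete $u$ and $v$ leaves, where $u+v=|S|$. Thus
\[ \frac{\E W(T')}{W(T)}=\frac{e^{-2u/K}+e^{-2v/K}}2\le\frac{1+e^{-2\xi}}2\le e^{-\min\{\xi,1\}/2}, \]
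where the last step uses $e^{-\xi}\cosh\xi\le e^{-\xi+\xi^2/2}$ for $\xi\le1$, and monotonicity for $\xi>1$. By H\"older's inequality,
\[ \Big(\frac{\E\Phi(T')}{\Phi(T)}\Big)^3\le\min\{2,1+\xi-\eta\}\cdot e^{-\min\{\xi,1\}}. \]
This is at most $e^{-\eta}$ if $\xi\le1$, and at most $2/e\le e^{-\eta}$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Restrict an optimal tree along the path of a random input in $G$. Its potential starts at no more than $2e^{2s/K}$. By Lemma~\ref{lem:drop}, the expected potential contracts by $e^{-\eta/3}$ in each step. By Lemma~\ref{lem:properties}, after $D$ steps it is at least $\err_D(G)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}]
The heuristic queries only relevant variables, of which there are fewer than $s$. So $\TD(s,\eps)\le2^s$, which settles the case $A=s$. Otherwise $\eps=2^{-A}$. Take $\lambda=\lceil L\rceil+1$, so that $s/2^\lambda\le A$. Proposition~\ref{prop:decay} gives $\err_D\le\eps/2$ for some $D=O(AL^2)$. Now apply Lemma~\ref{lem:depth}(b), noting that $\log(s/\eps)\le L+2A$.
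\end{proof}

\subsection{Monotone functions}

We need a version of the O'Donnell--Servedio inequality~\cite{OS07} that accounts for the bias. Refinements of this kind are known (see e.g.~\cite{Tal20}); we include a proof of the form we use.

\begin{lemma}[Total influence of biased monotone trees]\label{lem:OS}
If $g$ is monotone of size at most $s$ and $\mu=\bias(g)>0$, then $\Inf(g)\le3\mu\sqrt{\log(s/\mu)\log(1/\mu)}$.
\end{lemma}

\begin{proof}
Negating all inputs and the output if necessary, assume $\mu=\E g$. Run an optimal tree on a random $x\in g^{-1}(1)$. Let $r_v$ be the probability of visiting the internal node $v$. Let $\beta_v$ be the mean of $2x_i-1$ given this visit, where $x_i$ is queried at $v$. Unqueried bits remain unbiased, so by monotonicity
\[ \Inf(g)=2\mu\,\E\Big[\sum_i(2x_i-1)\Bigm|g=1\Big]=2\mu\sum_vr_v\beta_v. \]
A leaf $\ell$ labeled $1$ is reached with probability $2^{-|\ell|}/\mu$. So the expected depth $\sum_vr_v$ equals the entropy of the leaf plus $\log(1/\mu)$, which is at most $\log(s/\mu)$. The leaf has relative entropy $\ln(1/\mu)$ with respect to its unconditioned law. The chain rule and Pinsker's inequality therefore give $\sum_vr_v\beta_v^2\le2\ln(1/\mu)$. Cauchy--Schwarz completes the proof.
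\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:monotone}]
If $A\ge\log s$ then $L\le2A$, and Theorem~\ref{thm:general} suffices. So assume $A<\log s$, in which case $L=\Theta(\log s)$. Put $\delta=\eps/2$ and
\[ \Gamma=3\sqrt{\log(s/\delta)\log(1/\delta)}=O(\sqrt{A\log s}). \]
Lemma~\ref{lem:OS} gives $\Inf(g)\le\Gamma\max\{\bias(g),\delta\}$ for every subfunction $g$ of $f$. Indeed, if $\bias(g)=2^{-t}\delta$ with $t\ge0$, its bound is at most $2^{-t}(1+t/2)\Gamma\delta\le\Gamma\delta$.

Fix a greedy tree and let $C_D=\E[\Inf(f_{\pi_D})]$, the cost function of~\cite{BLT20a}. A query lowers the expected total influence by the influence of the queried variable. Hence $C_{D+1}\le C_D-\err_D/\log s$ by Fact~\ref{fact:osss}. While $\err_D>\delta$ we have $C_D+\Gamma\delta\le3\Gamma\err_D$, and so
\[ C_{D+1}+\Gamma\delta\le\Big(1-\frac1{3\Gamma\log s}\Big)(C_D+\Gamma\delta). \]
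This quantity starts at no more than $\Gamma$ and is never below $\Gamma\delta$. Thus $\err_D\le\delta$ for some $D=O(\Gamma A\log s)=O((A\log s)^{3/2})$, and Lemma~\ref{lem:depth}(b) applies.
\end{proof}

\section{Lower bounds for general functions: Proof of Theorem~\ref{thm:general}}

From now on $n$ is a scale parameter, proportional to $L$. Section~\ref{sec:warmup} makes the heuristic waste $\Omega(n^2)$ queries on a function of depth $O(n)$. Section~\ref{sec:stack} makes it do so up to $n$ times in a row, with the depth still $O(n)$ and the error falling by only a constant factor each time. Section~\ref{sec:chain} extends this to any number of repetitions. The last two steps preserve monotonicity, and we reuse them in Section~\ref{sec:monotone}.

To \emph{scan} a string is to read its bits in order until a $0$ appears or the string ends. The number of bits read is a monotone function of the string.

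\subsection{Warmup: constant error}\label{sec:warmup}

We use the terms of the Tribes function~\cite{BL85} to select one of many blocks. Let $n=2^r$ be large. Let $\theta_0\approx1.146$ solve $e^{-\theta_0}(1+\theta_0/2)=\frac12$, and put $m=\lfloor\theta_0n\rfloor$. Let $U_1,\dots,U_m$ be the ANDs of disjoint strings $u^1,\dots,u^m\in\{0,1\}^r$, and let $V$ be the number of bits read in scanning all these strings. At most $m$ of those bits are zeros, so $\Pr[V>4m]\le e^{-m/2}$ by Hoeffding's inequality.

Given $M\le m$, fix a map $a:[m]\to[M]$ whose fibers are as equal as possible. Given a balanced function $Q$ of $\ell$ bits, take disjoint blocks $y^1,\dots,y^M\in\{0,1\}^\ell$ and define
\[ g_{M,Q}(u,y)=\begin{cases}0&\text{if $V\le4m$ and no $U_b$ is satisfied,}\\Q(y^{a(b)})&\text{if $V\le4m$ and only $U_b$ is satisfied,}\\1&\text{otherwise.}\end{cases} \]
Each $U_b$ is the only satisfied term with probability $\frac1n(1-\frac1n)^{m-1}$. For large $n$ we get the following.
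\begin{itemize}
\item[$\circ$] The function has depth at most $4m+\ell$ and mean $\frac12\pm O(1/n)$. It is monotone if $Q$ is.
\item[$\circ$] Block $a$ is selected with a probability $P_a\in[\frac1{10M},\frac1M]$.
\item[$\circ$] Under any restriction of $y$, each bit of $u$ has influence at most $2/n+2e^{-m/2}\le3/n$. A bit of $y^a$ has $P_a$ times its influence on the restricted $Q(y^a)$.
\end{itemize}

\begin{proposition}\label{prop:constant}
For all large $s$ and all $\eps<\frac12$, we have $\TD(s,\eps)\ge2^{\Omega(\log^2s)}$, uniformly in $\eps$.
\end{proposition}

\begin{proof}
First take $M=m$ and let $Q$ be a single bit, so that all influences are at most $3/n$. Extend the tree for this function to a complete tree of depth $O(n)$, adding dummy variables if needed. Flipping an $O(1/n)$ fraction of its leaves yields an exactly balanced function $R$ with all influences at most $C/n$, for a constant $C\ge3$.

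Now let $M=\lfloor n/(20C)\rfloor$, let $Q$ be the parity of $n$ bits, and let $f=g_{M,Q}\oplus R$, with $R$ on fresh variables. Each free bit of $y^1,\dots,y^M$ has influence at least $2C/n$ under every restriction of these blocks. So every greedy path begins by reading all $N=Mn$ of these bits, and all subfunctions at depth at most $N$ are balanced.

The heuristic must therefore split a node of depth $N$, whose score is at most $2^{-N}$. Every node of depth at most $N-r$ has a larger score, and so has been split by then. The output has size at least $2^{N-r}=2^{\Omega(n^2)}$, while $f$ has size $2^{O(n)}$.
\end{proof}

\subsection{Stacking decoys}\label{sec:stack}

A decoy is a function with many moderately influential variables that say little about its value.

\begin{definition}[Decoy]
Let $B(z,y)$ have depth at most $d$, let $N\ge1$, and let $\nu\in(0,1]$. A restriction $\sigma$ of the $y$-variables is \emph{good} if
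\begin{enumerate}
\item[(i)] $\nu/2\le\E B_\sigma\le2\nu$, and
\item[(ii)] either $|\sigma|\ge N$, or some $y$-variable has influence at least $\nu/d$ on $B_\sigma$.
\end{enumerate}
We call $B$ a \emph{$(d,N,\nu)$-decoy} if, for every decision tree on $y$, with probability at least $\frac12$ all restrictions along its path are good.
\end{definition}

A decoy remains one if $d$ is increased.

\begin{lemma}[Parity decoys]\label{lem:parity}
For every $n\ge1$ there is an $(O(n),n^2,\frac12)$-decoy.
\end{lemma}

\begin{proof}
Let $m$ be the least power of two that is at least $8n$. Let $z\in\{0,1\}^{\log m}$ address one of $m$ blocks of $n$ bits, and let $B$ be the parity of that block. Every free $y$-variable has influence $1/m$, which gives (ii). The mean $\E B_\sigma$ is a martingale that starts at $\frac12$ and has variance at most $1/(4m)$. By Doob's inequality, it leaves $[\frac14,\frac34]$ with probability at most $4/m\le\frac12$.
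\end{proof}

\begin{proposition}[Stacking]\label{prop:stack}
Let $B$ be a $(d,N,\nu)$-decoy, and let $k\ge1$ be an integer with $\log(1/\nu)\le k\le d$. There is a function $f$ of depth $O(d)$, monotone if $B$ is, all of whose greedy trees have $\err_{kN}\ge2^{-O(k)}$.
\end{proposition}

The function has $k$ \emph{stages} of geometrically decreasing mass. The heuristic reads the decoy of one stage, then discovers that the stage is switched off, and is left with the remaining stages. The variables that would reveal which stage matters always have too little influence to be queried.

\paragraph{Defining the function.} Let $m=12d$ and $r=\lceil\log m\rceil+3k+4$. For $j\in[k]$, $b\in[m]$, and $c\in[32]$, take disjoint strings $u^{j,b}\in\{0,1\}^r$, $w^{b,c}\in\{0,1\}^{7k+1}$, $y^j$, and $z^{j,b,c}$. Define:
\begin{itemize}
\item[$\circ$] $U_{j,b}$, the AND of $u^{j,b}$;
\item[$\circ$] $W_{j,b,c}$, the AND of the first $k+1+6j$ bits of $w^{b,c}$, which has mean $p_j=2^{-k-1-6j}$;
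\item[$\circ$] $B_{j,b,c}=B(z^{j,b,c},y^j)$.
\end{itemize}
The \emph{gate} $(j,b,c)$ is \emph{open} if $U_{j,b}=W_{j,b,c}=1$. Let
\[ F=\begin{cases}0&\text{if no gate is open,}\\B_{j,b,c}&\text{if $(j,b,c)$ is the only open gate,}\\1&\text{if at least two gates are open.}\end{cases} \]

To find the open gates, scan every $w^{b,c}$, and then scan those $u^{j,b}$ for which some $W_{j,b,c}=1$. The number $V$ of bits read is a monotone function of the input. Each scanned $u^{j,b}$ can be charged to its own six ones in a string $w^{b,c}$. So the first $V_0$ bits read contain at most $32m+V_0/6$ zeros, which is at most $V_0/4$ if $V_0\ge384m$. For such $V_0$, Hoeffding's inequality gives $\Pr[V>V_0]\le e^{-V_0/8}$.

Put $\zeta=p_k2^{-r}\nu$, so that $m\zeta\ge2^{-O(k)}$. Since $k\le d$, we can choose $V_0=O(d)$ with $\Pr[V>V_0]\le2^{-k-2}\zeta$. Our function is
\[ f=F\vee[V>V_0]. \]
It has depth at most $V_0+d$, and it is monotone if $B$ is.

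\paragraph{Safe paths.} For a restriction $\pi$, let $\pi^j$ be its part on $y^j$, and let $q_{j,b}=\E_\pi U_{j,b}$. Call $\pi$ \emph{safe} if
\[ \text{every $\pi^j$ is good,}\qquad\sum_{j,b}q_{j,b}\le\nu/4,\qquad\text{and}\qquad\Pr\nolimits_\pi[f\ne F]\le\zeta. \]

\begin{claim}\label{claim:safe}
In any decision tree, with probability at least $2^{-k-1}$ all restrictions along the path are safe.
\end{claim}

\begin{proof}
Initially $\sum q_{j,b}=km2^{-r}\le2^{-k-4}\nu$. By Doob's inequality, each of the last two conditions fails somewhere on the path with probability at most $2^{-k-2}$.

For the first condition we must allow the tree to interleave the stages. Let $v(\sigma)$ be the minimum, over decision trees on the $y$-variables left free by $\sigma$, of the probability that $\sigma$ and all its extensions along the path are good. Then $v(\emptyset)\ge\frac12$, and $v(\sigma)=0$ if $\sigma$ is not good. If $\sigma$ is good, then $v(\sigma)$ is at most the average of $v$ over the two outcomes of any query. Hence $\prod_jv(\pi^j)$, stopped when some $\pi^j$ is first not good, is a submartingale in $[0,1]$. It starts at $2^{-k}$ or more and is $0$ if stopped. So the first condition holds throughout with probability at least $2^{-k}$.
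\end{proof}

\begin{claim}[Influences at a safe restriction]\label{claim:influences}
Let $\pi$ be safe and fix no bit of $w$ or $z$. Write $a_{j,b}=p_jq_{j,b}\nu$. In $F_\pi$:
\begin{enumerate}
\item A free bit of $u^{j,b}$ has influence between $16a_{j,b}$ and $160a_{j,b}$.
\item A bit of $w^{b,c}$ has influence at most $5\sum_ja_{j,b}$, and a bit of $z^{j,b,c}$ at most $4a_{j,b}$.
\item If $|\pi^j|<N$, then some bit of $y^j$ has influence at least $\frac{16}d\sum_ba_{j,b}$.
\end{enumerate}
Moreover, $8\sum_{j,b}a_{j,b}\le\E F_\pi\le\frac14$.
\end{claim}

\begin{proof}
Let $O_{j,b,c}$ be the event that $U_{j',b'}=1$ for some $(j',b')\ne(j,b)$, or that $W_{j,b,c'}=1$ for some $c'\ne c$. Under $\pi$ it has probability at most $\nu/4+32p_1\le\nu/2$. It does not depend on $u^{j,b}$, $w^{b,c}$, $y$, or $z$. If it fails, then no other gate is open and $F=U_{j,b}W_{j,b,c}B_{j,b,c}$.

Suppose that raising a bit of $u$ or $w$ changes $F$. Then it opens some gate $(j,b,c)$, and for that gate either $B_{j,b,c}=1$ or $O_{j,b,c}$ holds. This disjunction has probability at most $5\nu/2$ and is independent of $u^{j,b}$ and $w^{b,c}$. A free bit is pivotal for $U_{j,b}$ with probability $2q_{j,b}$, and for $W_{j,b,c}$ with probability at most $2p_j$. A union bound over gates gives the upper bounds for $u$ and $w$. A bit of $z^{j,b,c}$ matters only if its gate is open, and its influence on $B_{j,b,c}$ is at most $2\E_\pi B_{j,b,c}\le4\nu$.

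For the lower bounds, sum over the disjoint events that a given gate is open (after raising the bit, in item 1) and its event $O_{j,b,c}$ fails. In item 1 this gives $32\cdot2q_{j,b}p_j\cdot\frac\nu2\cdot\frac12$. In item 3 it gives $32\sum_bq_{j,b}p_j\cdot\frac\nu d\cdot\frac12$. For the mean it gives $32\sum_{j,b}q_{j,b}p_j\cdot\frac\nu2\cdot\frac12$. Finally, $\E F_\pi\le\sum q_{j,b}\le\frac14$.
\end{proof}

\paragraph{The structure of a greedy tree.} Call stage $j$ \emph{touched} once a bit of some $u^{j,b}$ has been queried, and \emph{dead} once $q_{j,b}=0$ for all $b$. A dead stage is touched and stays dead.

\begin{claim}\label{claim:order}
Consider a path in a greedy tree for $f$ whose restrictions are all safe. The path eventually touches stage $k$. Up to that point it queries no bit of $w$ or $z$. It first touches a stage $j$ only when all earlier stages are dead and $|\pi^j|\ge N$.
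\end{claim}

\begin{proof}
We argue by induction along the path. Suppose the last two assertions hold so far and stage $k$ is untouched. Let $j$ be the first stage that is not dead, and let $a=\max_ba_{j,b}$. A nonzero $q_{j,b}$ is at least $2^{-r}$, so $a\ge p_j2^{-r}\nu\ge\zeta$. By induction every stage $j'>j$ is untouched, so $a_{j',b}\le64^{j-j'}a$.

Safety implies that every $q_{j,b}<1$, so the string $u^{j,b}$ attaining the maximum has a free bit. By Claim~\ref{claim:influences}, this bit has influence at least $16a$ on $F_\pi$. Every bit of $w$, of $z$, or of a $u$-string from another stage has influence at most $6a$. Passing from $F_\pi$ to $f_\pi$ changes influences by at most $2\zeta\le2a$. Hence the path continues, and its next query is to a $y$-variable or to a $u$-string of stage $j$.

If stage $j$ is untouched and $|\pi^j|<N$, then $a_{j,b}=a$ for all $b$. Some bit of $y^j$ then has influence at least $16ma/d=192a$ on $F_\pi$, while the $u$-bits have at most $160a$. So the next query does not touch stage $j$.
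\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stack}]
By Claim~\ref{claim:order}, a safe path makes at least $kN$ queries before the one that touches stage $k$. At depth $kN$ it therefore has $a_{k,b}=\zeta$ for all $b$. By Claim~\ref{claim:influences}, $\bias(F_\pi)\ge8m\zeta$, and so $\bias(f_\pi)\ge7m\zeta$. Claim~\ref{claim:safe} now gives $\err_{kN}\ge2^{-k-1}\cdot7m\zeta\ge2^{-O(k)}$.
\end{proof}

\subsection{Very small error}\label{sec:chain}

To go beyond $d$ stages, we link copies of a function so that their sizes add. The link is the four-case monotone gadget of~\cite{BLT20a}, with an OR and an AND in place of biased Tribes functions.

\begin{lemma}[Chaining]\label{lem:chain}
Let $g$ have depth at most $d$, and suppose all its greedy trees have $\err_N\ge2^{-d}$. For every $t\ge1$ there is a function $f_t$ of size at most $t2^{O(d)}$, monotone if $g$ is, all of whose greedy trees have $\err_{tN}\ge2^{-O(td)}$.
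\end{lemma}

\begin{proof}
Let $f_0=0$. Given $f_{t-1}$, take a fresh copy of $g$, an OR $P$ of $d+3$ fresh bits, and an AND $Q$ of $d+3$ more. Let $f_t$ equal $0$, $g$, $f_{t-1}$, or $1$ according as $(P,Q)$ is $(0,0)$, $(1,0)$, $(0,1)$, or $(1,1)$. This preserves monotonicity. Only one assignment to the bits of $P$ and $Q$ leads to $f_{t-1}$, so $f_t$ has size at most $t2^{O(d)}$. Its depth is at most $t(3d+6)$.

We show by induction that every greedy tree for $f_t$ makes at least $t(N+1)$ queries with probability at least $2^{-t(3d+6)}$. A nonconstant restriction of $g$ has a tree of depth at most $d$ with two sibling leaves of different labels, so it has a variable of influence at least $2^{1-d}$. Within $f_t$ this variable has influence more than $2^{-d}$, while the variables outside $g$ have at most $2^{-d-2}$. Hence the tree begins with a complete greedy tree for $g$. That part makes at least $N+1$ queries with probability at least $2^{-d}$.

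Next, condition on $(P,Q)=(0,1)$, which has probability $2^{-2d-6}$. At every node, the influences of the variables of $f_{t-1}$ are proportional to their influences on the restricted $f_{t-1}$. So after the bits of $P$ and $Q$ are substituted, the rest of the tree is a greedy tree for $f_{t-1}$. This completes the induction.

On these long paths the subfunction at depth $tN$ is nonconstant. Its depth is at most $t(3d+6)$, so its bias is at least $2^{-t(3d+6)}$.
\end{proof}

\subsection{Setting the parameters}\label{sec:parameters}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}]
There is an integer constant $C\ge1$ such that, for all $1\le h\le n$ and $t\ge1$, we have:
\begin{enumerate}
\item[(I)] a function of depth at most $Cn$ whose greedy trees have $\err_D\ge2^{-Ch}$ for $D=hn^2$;
\item[(II)] a function of size at most $t2^{Cn}$ whose greedy trees have $\err_D\ge2^{-Ctn}$ for $D=tn^3$.
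\end{enumerate}
Family (I) comes from Lemma~\ref{lem:parity} and Proposition~\ref{prop:stack} with $k=h$. Family (II) comes from applying Lemma~\ref{lem:chain} to (I) with $h=n$.

Put $n_0=16C^2$, $C_1=2^{Cn_0}$, and $A_0=C_1n_0$. For $n\ge n_0$, both families have $\err_D\ge2^{-D/4}$. If also $\err_D\ge2\eps$, then Lemma~\ref{lem:depth}(a) shows that the output has size at least $2^{D/2}$. Since $\eps\le2^{-A}$, for $A\ge2$ it suffices that $\err_D\ge2^{-A/2}$.

\smallskip\noindent\emph{Case 1: $A\le A_0$.} Use Proposition~\ref{prop:constant} if $s$ is large. For bounded $s$, a single variable forces size $2$, which suffices.

\smallskip\noindent\emph{Case 2: $A_0<A\le\log s$.} Use (I) with $h=\lfloor A/(2C)\rfloor$ and $n=\lfloor(\log s)/(2C)\rfloor$. Then $n\ge h\ge n_0$, the size is at most $s$, $\err_D\ge2^{-A/2}$, and $D=\Omega(AL^2)$.

\smallskip\noindent\emph{Case 3: $A>\max\{A_0,\log s\}$.} Here $L\le A$. Use (II) with
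\[ n=\max\{n_0,\lfloor L/C_1\rfloor\}\qquad\text{and}\qquad t=\lfloor A/(C_1n)\rfloor\ge1. \]
If $n=n_0$, the size is at most $tC_1\le A\le s$. Otherwise it is at most $(A/2)2^L=s$. Again $\err_D\ge2^{-A/2}$, and $D=\Omega(An^2)=\Omega(AL^2)$.
\end{proof}

\section{Lower bounds for monotone functions: Proofs of Theorems~\ref{thm:monotone} and~\ref{thm:impurity}}\label{sec:monotone}

\subsection{Constant error}

We replace parities with majorities. A single majority can lose its influence early, but most of a large collection cannot.

\begin{lemma}[Most majorities stay influential]\label{lem:majority}
There is a constant $c>0$ with the following property. Consider $M$ disjoint blocks of $\ell$ bits, with $\ell$ odd, and let $N\le\delta M\ell/8$ with $\delta\in(0,1)$. For any decision tree, with probability at least $1-\delta$, at every depth up to $N$ at least half of the blocks have a free bit of influence at least $c/\sqrt\ell$ on the restricted majority of the block.
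\end{lemma}

\begin{proof}
Let $S_i$ be the number of ones minus the number of zeros read in block $i$. Then $\sum_iS_i^2$ is a submartingale whose expectation at depth $N$ is at most $N$. With probability at least $1-\delta$, it stays below $M\ell/8$ up to that depth. In that case at most $M/8$ blocks have $|S_i|\ge\sqrt\ell$. Also, at most $M/4$ blocks have had $\ell/2$ or more bits read.

Any other block has $\ell'>\ell/2$ free bits and $|S_i|\le\min\{\ell'-1,\sqrt{2\ell'}\}$, and $S_i$ has the parity of $\ell'-1$. A free bit is pivotal when the other $\ell'-1$ free bits, viewed as signs, sum to $-S_i$. By Stirling's formula this has probability $\Omega(1/\sqrt\ell)$.
\end{proof}

\begin{proposition}\label{prop:constantmon}
Fix $\eps_0\in(0,\frac12)$. For all large $s$ there is a monotone function of size at most $s$ for which every pruning of a greedy tree with error at most $\eps_0$ has size $2^{\Omega(\log^{3/2}s)}$.
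\end{proposition}

\begin{proof}
Take $f=g_{M,Q}$ from Section~\ref{sec:warmup}, where $Q$ is the majority of $n+1$ bits and $M=\lfloor c'\sqrt n\rfloor$. Choose the constant $c'>0$ so that $c/(10M\sqrt{n+1})>3/n$. Let $\delta=\frac12-\eps_0$ and $N=\lfloor\delta Mn/8\rfloor$. By Lemma~\ref{lem:majority}, with probability at least $1-\delta$ the first $N$ greedy queries are all to $y$.

On that event $\E f_{\pi_N}=\E_{\pi_N}\phi$, where $\phi(y)=\E_uf(u,y)$. Up to an additive constant, $\phi$ equals $\sum_aP_aQ(y^a)$. So it has mean $\frac12\pm O(1/n)$ and variance at most $1/M$. Hence
\[ \err_N\ge\frac{1-\delta}2-\E\big|\phi-\tfrac12\big|\ge\eps_0+\frac\delta2-o(1). \]
Lemma~\ref{lem:depth}(a) gives size $2^{\Omega(n^{3/2})}$, while $f$ has size $2^{O(n)}$.
\end{proof}

\subsection{Monotone decoys}

Lemma~\ref{lem:OS} allows a monotone function of depth $n$ and mean $2^{-h}$ to have total influence about $\sqrt{nh}$ times its mean. To match the upper bound, we need a decoy that attains this while spreading the influence over many variables.

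\begin{proposition}\label{prop:mondecoy}
For all integers $1\le h\le n$ there is a monotone $(O(n),N,\nu)$-decoy with $N\ge n^{3/2}h^{1/2}$ and $\nu=2^{-19h-10}$.
\end{proposition}

In this decoy, $z$ selects $h$ majorities from a large pool, and the output is their AND. The selection is made by subcritical percolation on a forest. This is monotone and cheap to explore, and it has enough possible outcomes that $y$ says little about the mean.

\paragraph{Defining the function.} Let $\gamma=2^{-8}$, and let $C\ge\gamma^{-2}$ be a large integer constant. Put $m=\lceil C\sqrt{nh}\rceil\ge Ch$, and let $\ell$ be the least odd integer that is at least $n/h$. For each $i=(t,a)\in[h]\times[m]$, let $Y_i$ be the majority of its own block of $\ell$ bits of $y$.

Let $\rho\ge1$ be the least power of two with $\rho\ge m/(\gamma^22^h)$, so that $\rho=O(\sqrt n)$. Take $\rho$ complete binary trees of height $2h$. Label each root with an AND of $10+\log\rho$ fresh bits of $z$, and each other node with an AND of $10$ fresh bits of $z$. The set $\mathcal L$ of leaves satisfies $|\mathcal L|=\rho4^h\ge m2^h/\gamma^2$.

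Below each $\omega\in\mathcal L$ attach a path of $h$ nodes, and label its $t$-th node with $Y_{t,a(\omega,t)}$. For now the indices $a(\omega,t)\in[m]$ are independent and uniform, and probabilities are taken over them as well as over $y$ and $z$.

The \emph{branch} of $\omega$ runs from its root to the end of its attached path. Let $X$ count the branches on which every label is $1$. Let $V$ count the non-root nodes all of whose proper ancestors have label $1$. Define
\[ B=[X\ge1]\vee[V>Ch]. \]
Both $X$ and $V$ are monotone, and hence so is $B$. To compute $B$, evaluate the roots and then explore downward from the nodes with label $1$, evaluating at most $Ch$ further labels. This takes at most $\rho(10+\log\rho)+Ch\max\{10,\ell\}=O(n)$ queries.

The $z$-labels of a given branch are all $1$ with probability $p=2^{-10(2h+1)}/\rho$. Thus $\E X=|\mathcal L|p2^{-h}=\nu$.

\begin{claim}\label{claim:unique}
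If $C$ is large enough, then $\Pr[X=1]\ge(1-\gamma)\nu$ and $\Pr[V>Ch]\le\gamma\nu$.
\end{claim}

\begin{proof}
Condition on one branch having all labels $1$. The expected number of other branches whose $z$-labels are all $1$ is at most
\[ \sum_{j\ge1}2^{j-1}2^{-10j}+|\mathcal L|p\le3\cdot2^{-10}\le\gamma. \]
Summing over branches gives the first bound.

By Hoeffding's inequality, except with probability $he^{-m/8}$, each layer $(Y_{t,a})_{a\in[m]}$ has at most $3m/4$ ones. Fix such a $y$. Over $z$ and the random indices, the values of the labels are now independent. Each non-root node either has at most two children and is $1$ with probability at most $\frac14$, or has at most one child and is $1$ with probability at most $\frac34$.

Let $V_v$ count the nodes in the subtree of a non-root node $v$ that would be evaluated by a full exploration started at $v$. By induction from the bottom, $\E(8/7)^{V_v}\le\frac87\cdot\frac74=2$ for both types of node. Hence $\E(8/7)^V\le(1+3\cdot2^{-10}/\rho)^\rho\le2$. Altogether,
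\[ \Pr[V>Ch]\le he^{-Ch/8}+2(7/8)^{Ch}\le\gamma\nu.\qedhere \]
\end{proof}

Let $\mathcal U$ be the event that $X=1$ and $V\le Ch$, so $\Pr[\mathcal U]\ge(1-2\gamma)\nu$. For a given choice of indices, define
\begin{align*}
\phi(Y)&=\E_zB,\\
\psi_i(Y)&=\Pr\nolimits_z[\text{with $Y_i$ set to $1$, $\mathcal U$ holds and the satisfied branch contains $Y_i$}].
\end{align*}
The function $\psi_i$ does not depend on $Y_i$. On the event defining it, $Y_i$ is pivotal for $B$. Let $\beta=2\nu/m$ and
\[ \Xi(Y)=\Big|\frac\phi\nu-1\Big|+\frac1{hm}\sum_i\Big|\frac{\psi_i}\beta-1\Big|. \]

\begin{claim}\label{claim:flat}
$\E\Xi\le8\gamma$.
\end{claim}

\begin{proof}
Let $\bar X=\E_zX=p\sum_\omega\prod_tY_{t,a(\omega,t)}$. For $i=(t,a)$, let
\[ X_i=p\sum_{\omega:\,a(\omega,t)=a}\ \prod_{t'\ne t}Y_{t',a(\omega,t')}. \]
Then $\E\bar X=\nu$ and $\E X_i=\beta$. For independent uniform $a,a'$ we have $\E[Y_{t,a}Y_{t,a'}]=\frac14(1+\frac1m)$. Separating pairs of distinct leaves from equal ones, we find that both $\E\bar X^2/\nu^2$ and $\E X_i^2/\beta^2$ are at most
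\[ \Big(1+\frac1m\Big)^h+\frac{m2^h}{|\mathcal L|}\le1+4\gamma^2. \]
Thus $\E|\bar X-\nu|\le2\gamma\nu$ and $\E|X_i-\beta|\le2\gamma\beta$.

By Claim~\ref{claim:unique}, $\E|B-X|\le\E(X-1)_++\Pr[V>Ch]\le2\gamma\nu$. Hence $\E|\phi-\nu|\le4\gamma\nu$.

Next, $\psi_i\le X_i$ pointwise. Each branch contains exactly $h$ of the $Y_i$, so
\[ \sum_i\E\psi_i=2h\Pr[\mathcal U]\ge(1-2\gamma)hm\beta. \]
Therefore $\E|X_i-\psi_i|$ averages at most $2\gamma\beta$ over $i$, and $\E|\psi_i-\beta|$ averages at most $4\gamma\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mondecoy}]
By Claim~\ref{claim:flat}, we can fix the indices so that $\E_y\Xi\le\frac1{32}$. Let $N=\lfloor hm\ell/32\rfloor\ge n^{3/2}h^{1/2}$, and consider any decision tree on $y$. By Doob's inequality, with probability at least $\frac34$ we have $\E_\sigma\Xi\le\frac18$ at every $\sigma$ on its path. With probability at least $\frac34$, the conclusion of Lemma~\ref{lem:majority} holds for the $hm$ blocks. Suppose both occur.

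Then $|\E B_\sigma-\nu|\le\nu/8$, which gives condition (i). Also, at most a quarter of the blocks have $\E_\sigma\psi_i<\beta/2$. So if $|\sigma|<N$, some block has both $\E_\sigma\psi_i\ge\beta/2$ and a free bit of influence at least $c/\sqrt\ell$ on $Y_i$. The blocks are independent under $\sigma$. The influence of this bit on $B_\sigma$ is therefore at least $c\nu/(m\sqrt\ell)=\Omega(\nu/n)$. This gives condition (ii) for some $d=O(n)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:monotone}]
Apply Proposition~\ref{prop:stack} to this decoy with $k=29h$, increasing $d$ to $29n$ if necessary. This gives a monotone version of family (I) in Section~\ref{sec:parameters}, with $D=\lceil(hn)^{3/2}\rceil$. At $h=n$ we have $D=n^3$, so Lemma~\ref{lem:chain} gives a monotone version of family (II) with the same $D=tn^3$.

We still have $\err_D\ge2^{-D/4}$ for $n\ge n_0=16C^2$, where $C$ is now the constant for these two families. So the same three cases apply. Case 1 uses Proposition~\ref{prop:constantmon}. Case 2 gives size $2^{\Omega((AL)^{3/2})}$, and Case 3 gives size $2^{\Omega(AL^2)}$.
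\end{proof}

\subsection{Impurity-based heuristics}

\begin{proof}[Proof of Theorem~\ref{thm:impurity}]
We use the link between purity gain and influence from~\cite{BLT20a,BLT20b}. Splitting a monotone $g$ on $x_i$ produces the means $\E g\pm\Inf_i(g)/2$. By strong concavity, the gain from this split is strictly increasing in $\Inf_i(g)$ and is at least $\frac\kappa2\Inf_i(g)^2$. So the heuristic returns a pruning of a greedy tree. Our monotone lower bounds hold for all such prunings.

For the upper bound, the size is at most $2^s$, which settles the case $A=s$. Otherwise take the $D$ from Section 5 for which $\err_D\le\eps/2$. As in Lemma~\ref{lem:depth}(b), before termination some leaf of depth less than $D$ has a variable of influence at least $\eps/(2s)$. Every step therefore lowers the total impurity by at least $\kappa2^{-D}(\eps/2s)^2$. The total impurity starts at no more than $1$, so there are $2^{O(D+\log(s/\eps))}/\kappa$ steps. Since $\log(s/\eps)\le L+2A$, this is the required bound.
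\end{proof}

\begin{thebibliography}{SGBH26}

\bibitem[BL85]{BL85} M.~Ben-Or and N.~Linial. Collective coin flipping, robust voting schemes and minima of Banzhaf values. In \emph{FOCS}, 1985.

\bibitem[BLQT21]{BLQT21} G.~Blanc, J.~Lange, M.~Qiao, and L.-Y.~Tan. Properly learning decision trees in almost polynomial time. In \emph{FOCS}, 2021. arXiv:2109.00637.

\bibitem[BLT20a]{BLT20a} G.~Blanc, J.~Lange, and L.-Y.~Tan. Top-down induction of decision trees: rigorous guarantees and inherent limitations. In \emph{ITCS}, 2020. arXiv:1911.07375.

\bibitem[BLT20b]{BLT20b} G.~Blanc, J.~Lange, and L.-Y.~Tan. Provable guarantees for decision tree induction: the agnostic setting. In \emph{ICML}, 2020. arXiv:2006.00743.

\bibitem[FP04]{FP04} A.~Fiat and D.~Pechyony. Decision trees: more theoretical justification for practical algorithms. In \emph{ALT}, 2004.

\bibitem[KM99]{KM99} M.~Kearns and Y.~Mansour. On the boosting ability of top-down decision tree learning algorithms. \emph{Journal of Computer and System Sciences}, 58(1):109--128, 1999.

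\bibitem[OS07]{OS07} R.~O'Donnell and R.~Servedio. Learning monotone decision trees in polynomial time. \emph{SIAM Journal on Computing}, 37(3):827--844, 2007.

\bibitem[OSSS05]{OSSS05} R.~O'Donnell, M.~Saks, O.~Schramm, and R.~Servedio. Every decision tree has an influential variable. In \emph{FOCS}, 2005. arXiv:cs/0508071.

\bibitem[SGBH26]{SGBH26} A.~Soltani Moakhar, F.~Ghahremani, K.~Banihashem, and M.~Hajiaghayi. Decision tree learning on product spaces. In \emph{ICML}, 2026. arXiv:2605.12983.

\bibitem[Tal20]{Tal20} A.~Tal. Towards optimal separations between quantum and randomized query complexities. In \emph{FOCS}, 2020. arXiv:1912.12561.

\end{thebibliography}
\end{document}
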